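\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\emphdef[1]{\textit{\textbf{#1}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\tr}{\operatorname{tr}}

\title{Untangling Graphs on Surfaces with Few Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a drawing of a graph on a surface, how few crossings can be reached by deforming it continuously? Colin de Verdière, Despré, and Dubois [SODA 2024] showed how to decide in polynomial time whether the answer is zero. In general the problem is NP-hard, because it contains the computation of the planar crossing number.

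We prove that it is fixed-parameter tractable in the number of crossings alone. For a drawing of size~$n$ on an orientable surface described by an embedded graph of size~$m$, we decide in $f(k)(m+n)^{O(1)}$ time whether some homotopic drawing has at most $k$ crossings. The surface is part of the input, and the computable function $f$ does not depend on it. Without the homotopy constraint, no such algorithm exists even for $k=0$, unless $\mathrm{P}=\mathrm{NP}$.

The graph may have large treewidth and large genus even after the usual reductions. Our main tool is a locality property that replaces bounded treewidth: after suitable reductions, all crossings can be confined to a computable set of edges whose size depends only on~$k$.
\end{abstract}

\section{Introduction}

Let $\delta$ be a drawing of a graph $G$ on a compact, connected, orientable surface $\cS$, possibly with boundary. The \emph{homotopic crossing number} $\crn(\delta)$ is the least number of crossings of a drawing homotopic to $\delta$, where both vertices and edges may move during the homotopy. This paper is about computing $\crn(\delta)$.

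On the sphere, $\crn(\delta)$ is the ordinary crossing number of $G$. When $G$ is a union of cycles, it is the geometric intersection number of a family of curves. The equality $\crn(\delta)=0$ means that $\delta$ can be \emph{untangled}. We first review these three special cases.

\paragraph*{Related work on curves and graphs on surfaces.}
Despré and Lazarus~\cite{DL} compute the geometric intersection number of a curve in quadratic time. Chang and de Mesmay~\cite{CM} put any family of curves in minimal position in polynomial time, and Dubois~\cite{Dmulti} does so in near-linear time on a fixed surface.

For graphs, Colin de Verdière, Despré, and Dubois~\cite{CDD} introduced the untangling problem and solved it in time polynomial in the size of the drawing and of the surface. Their algorithm begins by contracting a spanning forest. This preserves embeddings but not small crossing numbers, since one crossing between two forest edges can turn into arbitrarily many. Very recently, Dubois~\cite{Dkur} proved that a drawing that cannot be untangled contains an obstruction with at most 72 vertices of degree other than two, whatever the genus. We use both results. Both concern the case of zero crossings.

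\paragraph*{Related work on crossing numbers.}
Computing the planar crossing number is NP-hard~\cite{GJ}, even if deleting a single edge makes the graph planar~\cite{CabM}. Grohe~\cite{Grohe} proved that it is fixed-parameter tractable, and faster algorithms followed~\cite{KR,LPSSXZ}. There are extensions to partially predrawn graphs~\cite{HH} and to forbidden crossing patterns~\cite{HKP}. Colin de Verdière and Hliněný~\cite{CH} give a general framework that covers every fixed surface. None of these works prescribes a homotopy class. Moreover, the genus cannot be part of the input in the unconstrained problem, because embeddability is then NP-complete~\cite{Tho}.

\paragraph*{Our results.}
We use the input model of~\cite{CDD}. The surface is given by a cellularly embedded graph $H$, and $\delta$ sends each edge of $G$ to a walk in $H$. The size of $\delta$ is the size of $G$ plus the total length of these walks.

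\begin{theorem}\label{T:main}
There is a computable function $f$ with the following property. Let $H$ be a graph of size $m$ cellularly embedded on an orientable surface $\cS$, of any genus and with any number of boundary components. Let $\delta:G\to H$ be a drawing of size $n$, and let $k\ge0$. We can decide whether $\crn(\delta)\le k$ in $f(k)(m+n)^{O(1)}$ time. If so, we can compute within the same bound the number $\crn(\delta)$ and the set of crossed edges of some optimal drawing.
\end{theorem}

Neither $f$ nor the exponent depends on $\cS$. For $k=0$ the theorem gives the polynomial-time decidability of untangling, and on the sphere it gives the fixed-parameter tractability of the crossing number. To our knowledge, it is new for every fixed surface other than the sphere and the disk. It also applies in the plane, with any number of obstacles.

\begin{corollary}\label{C:plane}
Let $\delta$ be a piecewise linear drawing of size $n$ in the plane minus $q$ points. In the real RAM model, we can decide whether $\crn(\delta)\le k$ in $f(k)(n+q)^{O(1)}$ time.
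\end{corollary}

Our function $f$ is enormous, and we do not try to optimize it. We do not treat non-orientable surfaces.

\paragraph*{A new tool: locality in the medial graph.}
Grohe's method removes large flat grids and then exploits bounded treewidth. This cannot work here: an expander of large girth, embedded on a surface of large genus, has neither flat grids nor small treewidth. We use instead the medial graph of an embedded subgraph, which always has degree four. We first shrink every part of $G$ that has a short boundary and lies in a disk or an annulus. We then show that the rest is rigid, in the sense that a drawing with few crossings can be assumed to agree with the known embedding outside a bounded set of edges. Finally, a covering space argument confines this set to a bounded medial neighborhood of a bounded set that we can compute.

Some ingredients are adapted from earlier work. The outer loop is iterative compression~\cite{RSV}. Our first reduction rule is a form of Grohe's~\cite{Grohe}, and the second is a protrusion replacement~\cite{BFLPST}. The rigidity argument extends Tutte's characterization of faces by their bridges~\cite{Tutte}.

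\paragraph*{Overview of the paper.}
Section~\ref{S:prelim} contains preliminaries. In Sections~\ref{S:reduce} to~\ref{S:local}, we assume that we know a few edges whose deletion allows the drawing to be untangled. Section~\ref{S:reduce} gives the reduction rules, Section~\ref{S:rigid} proves rigidity, and Section~\ref{S:local} proves locality. What remains is a graph of bounded size in an arbitrarily complicated homotopy class, which we handle in Section~\ref{S:small}. Section~\ref{S:final} proves Theorem~\ref{T:main} and Corollary~\ref{C:plane}.

\section{Preliminaries}\label{S:prelim}

\subsection{Drawings, homotopies, and crossings}

All surfaces are compact and orientable, except for covering spaces. See~\cite{FM,MT} for background. Graphs may have loops and parallel edges. A \emphdef{drawing} is a continuous map from a graph to a surface. It is \emphdef{generic} if it is injective except for finitely many \emphdef{crossings}, which are transverse double points interior to edges. An edge may cross itself or an adjacent edge. An edge is \emphdef{crossed} if it contains a crossing. The number $\crn(\delta)$ is the minimum number of crossings of a generic drawing homotopic to $\delta$. We store drawings by their overlay with $H$.

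Sometimes certain vertices of degree one, called \emphdef{tips}, are pinned at distinct points of the boundary of the surface. Homotopies must then fix the tips. Generic drawings meet the boundary only at tips, unless stated otherwise.

A drawing of a connected graph is \emphdef{trivial} if the image of its fundamental group is trivial. It is \emphdef{elementary} if that image is trivial or infinite cyclic. An embedded connected graph lies in a disk if it is trivial, and in a disk or an annulus if it is elementary.

Let $g_1,\dots,g_j$ be the fundamental loops of a spanning tree of a connected graph. Its \emphdef{test curves} are the closed walks $g_i$, $g_ig_{i'}$, and $g_ig_{i'}^{-1}$, for $i\ne i'$.

A \emphdef{bridge} of a subgraph $Z$ is either an edge outside $Z$ with both ends in $Z$, or a component of the graph minus $V(Z)$ together with its edges to $Z$. Its vertices in $Z$ are its \emphdef{attachments}.

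\subsection{Known results}

\begin{theorem}[{\cite{CDD}}]\label{T:untangle}
In polynomial time, we can decide whether a drawing can be untangled and, if so, compute a homotopic embedding.
\end{theorem}

That algorithm proceeds by explicit homotopies, so it also provides the paths followed by the vertices.

\begin{theorem}[{\cite[Theorem~1.1]{Dkur}}]\label{T:kur}
If a drawing cannot be untangled, then neither can its restriction to some subgraph with at most $72$ vertices of degree other than two.
\end{theorem}

\begin{theorem}[{\cite{CM}; see also \cite{Dmulti}}]\label{T:minpos}
In polynomial time, we can homotope a family of closed curves so as to minimize its number of crossings.
\end{theorem}

In such a \emph{minimal position}, two curves cross only if they cannot be made disjoint by homotopy~\cite{GS97}.

\begin{theorem}[{\cite{CE}}]\label{T:tight}
In a cellularly embedded graph with positive edge weights, we can compute in polynomial time a shortest walk, or closed walk, homotopic to a given one.
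\end{theorem}

This algorithm only adds and compares weights, so infinitesimal weights are allowed. By duality, it can also minimize the number of crossings with given disjoint simple curves.

\subsection{Covering spaces and subsurfaces}

The next two lemmas rest on classical arguments. The \emph{frontier} of a subsurface is the part of its boundary that separates it from the rest of the surface.

\begin{lemma}\label{L:lift}
Let $N'\subseteq N$ be surfaces, where $N$ is not a sphere and each component of $N'$ is $\pi_1$-injective in $N$. Let $\eta$ be a drawing in $N'$, with its tips in $\partial N\cap\partial N'$. Let $D$ be a generic drawing in $N$ homotopic to $\eta$. Then $\eta$ is homotopic in $N'$ to a generic drawing whose crossings are among those of $D$.
\end{lemma}

\begin{proof}
Treat each component $M$ of $N'$ separately, with the components of the graph that $\eta$ sends into it. Let $\hat N$ be the covering space associated with $\pi_1(M)$. Both $M$ and $\eta$ lift to $\hat N$. Hence so do the homotopy and the drawing $D$, and lifting creates no crossing.

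The inclusion $M\subseteq\hat N$ induces an isomorphism of fundamental groups. So the interior of $\hat N$ is obtained from that of $M$ by attaching an open collar along each frontier arc or circle. Shrinking these collars isotopes the lifted drawing into $M$ and fixes the tips.
\end{proof}

\begin{lemma}\label{L:fill}
Let $\Sigma$ be a subsurface of a connected surface $N$, whose frontier consists of non-contractible closed curves. Let $\eta$ be a non-trivial drawing of a connected graph in $N$.
\begin{enumerate}
\item[(a)] If every non-contractible test curve is homotopic into $\Sigma$, then so is $\eta$. Such a homotopy can be computed in polynomial time.
\item[(b)] If no component of $N\setminus\Sigma$ is an annulus, then a non-trivial element of $\pi_1(N)$ preserves at most one component of the preimage of $\Sigma$ in the universal cover. Hence two non-trivial drawings of a connected graph in $\Sigma$ that are homotopic in $N$ are homotopic in $\Sigma$.
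\end{enumerate}
\end{lemma}

\begin{proof}
The lifts of the frontier cut the universal cover into regions. These regions are the vertices of a tree on which $\pi_1(N)$ acts.

(a) Let $\Lambda$ be the group generated by the $g_i$. Each $g_i$ and each $g_ig_{i'}$ fixes a vertex, so $\Lambda$ fixes a vertex, by Serre's lemma~\cite[Section~I.6.5]{Serre}. If this vertex lies over $\Sigma$, we are done. Otherwise it lies over a component $M$ of the complement. If $M$ is an annulus, then $\Lambda$ also fixes a neighboring vertex, which lies over $\Sigma$.

If $M$ is not an annulus, give its interior a complete hyperbolic metric of finite area. Each test element also fixes a vertex over $\Sigma$, so it is peripheral in $M$ and has trace $\pm2$. Normalize a non-trivial generator to $g=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Let $g'$ be another generator, represented by a matrix of trace $2$ with lower left entry $c$. Then $\tr(gg'^{\pm1})=2\pm ac$, which forces $c=0$. So $\Lambda$ lies in the peripheral subgroup containing $g$, and it again fixes a neighboring vertex.

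For the algorithm, let $x$ be the vertex containing the lifted basepoint. The fixed vertex of $\Lambda$ nearest to $x$ lies on the path from $x$ to $g_ix$, for some $i$. We thus try as new basepoint each position along the loops $g_i$, and we minimize the crossings of all loops with the frontier using Theorem~\ref{T:tight}. For some position they all avoid the frontier. If they then lie in a component $M$ of the complement, cyclic reduction in the free group $\pi_1(M)$ moves them to the frontier.

(b) An element fixing two vertices over $\Sigma$ fixes the path between them. It thus preserves two distinct boundary lines of a region over some component of $N\setminus\Sigma$, and that component must be an annulus. For the last assertion, lift the homotopy. The two lifted drawings lie in the same region, which is contractible, so they are equivariantly homotopic inside it.
\end{proof}

\subsection{Corners, cuts, and instances}

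A \emphdef{corner} of an embedded graph is an angle between two consecutive half-edges at a vertex. The \emphdef{medial graph} has one node for each edge and one link for each corner. Every node has degree four. Two corners are \emphdef{adjacent} if they are incident to a common edge, so each corner is adjacent to at most six others.

Let $C$ be a set of corners of an embedded graph $\Gamma$. A vertex is \emphdef{cut} if one of its corners is in $C$. These corners divide its half-edges into intervals, called \emphdef{sectors}. The embedded graph $\Gamma|C$ is obtained by replacing each cut vertex with one \emphdef{sector vertex} per sector, moved slightly into that sector. Apart from isolated vertices, the components of $\Gamma|C$ correspond to those of the medial graph minus the links in $C$.

An edge is \emphdef{inner} for $C$ if its component in $\Gamma|C$ is elementary. Otherwise it is \emphdef{outer}. An edge whose corners all belong to $C$ is inner, and inner edges remain inner when $C$ grows.

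A \emphdef{$p$-instance} consists of a drawing $\delta$ of a graph $G$ on a closed surface $\cS$ of positive genus, an integer $k\le p$, and a set $X$ of at most $p$ edges, such that:
\begin{itemize}
\item $G$ has at most $p$ components, none of them trivial;
\item the restriction of $\delta$ to $G_0:=G-X$ is homotopic to an embedding $\varphi$.
\end{itemize}
Using Theorem~\ref{T:untangle}, we assume that $\delta=\varphi$ on $G_0$ whenever convenient. Corners, faces, and disks bounded by cycles always refer to $\varphi$. A \emphdef{solution} is a generic drawing homotopic to $\delta$ with at most $k$ crossings. It has at most $2k$ crossed edges.

We choose a \emphdef{base vertex} in each component of $G$. The base vertices and the ends of the edges of $X$ are \emphdef{marked}. There are at most $3p$ marked vertices, and every component of $G_0$ contains one.

A quantity is \emphdef{bounded} if it is at most a computable function of $p$, and of any other parameter named in the statement at hand. \emphdef{FPT time} means a bounded factor times a fixed polynomial in the input size.

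\section{Reducing an instance}\label{S:reduce}

A \emphdef{nest} is a sequence of disjoint cycles $Z_0,\dots,Z_{4k+2}$ of $G_0$ that bound closed disks $\Delta_0\subset\dots\subset\Delta_{4k+2}$. It is \emphdef{empty} if $\Delta_{4k+2}$ contains no marked vertex. In this section, we prove:

\begin{proposition}\label{P:reduce}
There is a computable function $h_p(r)$, non-decreasing in $r$, with the following property. Given a $p$-instance and an integer $R$, we can compute in FPT time (with parameters $p$ and $R$) an equivalent $p$-instance of polynomial size that has no empty nest and in which, for all $r\le R$, every set of at most $r$ corners of $G_0$ has at most $h_p(r)$ inner edges.
\end{proposition}

We call such an instance \emphdef{$R$-reduced}, and we write $h$ for $h_p$. It is important that $h$ does not depend on~$R$. The proof uses three rules, each of which decreases the number of edges.

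\subsection{Nests}

\paragraph*{Rule 1.} Delete an edge $e$ of the innermost cycle of an empty nest.

\begin{lemma}\label{L:rule1}
Rule~1 yields an equivalent instance.
\end{lemma}

\begin{proof}
Let $D$ be a solution for $G-e$. The part of $G_0$ in each $\Delta_i$ is connected, because every component of $G_0$ contains a marked vertex. For $2\le i\le4k+2$, consider the subgraph in the closed annulus between $Z_{i-1}$ and $Z_i$. Each edge lies in at most two of these $4k+1$ rings, so some ring has no crossed edge. Fix the corresponding~$i$.

Let $J$ be the bridge of $Z_i$ in $G$ that contains $Z_{i-1}$. It contains $e$, and $\varphi$ embeds it in $\Delta_i$. Inside the ring, $J$ contains a tree $T$ that has every attachment of $J$ as a leaf. The graph $T\cup Z_i$ is trivial and is embedded by $D$, so it lifts to a plane graph. Hence the attachments occur around $T$ in their cyclic order along $Z_i$, up to reversal.

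Erase $J$ from $D$, except for $T$. A thin neighborhood of $T$ is a disk that meets the rest of the drawing only at the attachments. Replace $T$ with a copy of $\varphi(J)$ in this disk. This adds no crossing. The result is homotopic to $\delta$, because $J$ is trivial in both drawings and the paths of $T$ keep their homotopy classes. The converse implication is clear.
\end{proof}

\subsection{Trivial pieces}

Let $P$ be a trivial component of $G_0|C$, for some set $C$ of corners. Its \emphdef{terminals} are its sector vertices and its marked vertices. The graph $G$ is obtained by gluing the terminals of $P$ to vertices of a graph $Q$. Several terminals may be glued to the same vertex.

We can \emphdef{replace} $P$ with any connected graph $P'$ that has the same terminals. To define the new drawing, lift $\delta|_P$ to the universal cover, draw $P'$ there arbitrarily with its terminals at the same points, and project. Thus all paths of $P$ and $P'$ between two given terminals are homotopic.

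The \emphdef{folio} of $P$ is the set of simple graphs $F$, consisting of the terminals and at most 72 other vertices, such that $P$ contains a subdivision of $F$ in which each terminal represents itself. The \emphdef{type} of $P$ is the set of folios of the graphs obtained by inserting at most $2k$ new numbered terminals in the edges of $P$.

\paragraph*{Rule 2.} Replace $P$ with a connected graph $P'$ of the same type that has fewer edges.

\begin{lemma}\label{L:rule2}
Rule~2 yields an equivalent instance.
\end{lemma}

\begin{proof}
We first claim that, for any $Q$ and any drawing that is trivial on $P$, the possibility of untangling depends on $P$ only through its folio. Suppose that the drawing cannot be untangled, and take the subgraph given by Theorem~\ref{T:kur}. Its part in $P$ consists of cycles and of a subdivision of a graph $F$ on the terminals and at most 72 other vertices. These cycles and the loops of $F$ are contractible, and parallel edges of $F$ are homotopic. A contractible cycle or loop, or a homotopic copy of an edge, can be added to any embedding. So we may drop the cycles and assume that $F$ is simple. Then $F$ is in the folio of $P$, and every $P'$ with the same folio gives a homotopic copy of the obstruction. This proves the claim. In particular, $G-X$ can still be untangled after the replacement.

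Now take a solution, and turn each crossing into a vertex. We obtain an embedded graph. It is made by gluing to some graph a copy of $P$ in which at most $2k$ new terminals have been inserted, and the drawing is trivial on this copy. Insert new terminals in $P'$ so as to obtain the same folio. By the claim, the graph obtained by the replacement can be untangled. At each former crossing, two strands now cross or touch, and a touching can be removed by a perturbation. This gives a solution of the new instance. The converse is symmetric.
\end{proof}

\begin{lemma}\label{L:types}
Given $k$, $s$, and $w$, we can compute a number $h_0$ such that every connected graph with at most $s$ terminals and treewidth at most $w$ has the type of a connected graph with at most $h_0$ edges.
\end{lemma}

\begin{proof}
There are finitely many possible types. Each one is defined by a monadic second-order sentence, which quantifies over the edges carrying the new terminals and over the paths of the subdivisions. Satisfiability of such sentences on graphs of treewidth at most $w$ is decidable~\cite{Cour}. For each type realized by a connected graph of treewidth at most $w$, we find one such graph by enumeration.
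\end{proof}

\subsection{Long cylinders}

Set $q=4k+2$ and $\mu=kq^2+2q+2$. A \emphdef{long cylinder} is a sequence of disjoint non-contractible cycles $Z_1,\dots,Z_\mu$ of $G_0$, occurring in this order in an annulus bounded by $Z_1$ and $Z_\mu$. We require that this annulus contain no marked vertex, and that the part of $G_0$ inside it be connected.

For $2\le a\le q$ and $\mu-q+1\le b\le\mu-1$, let $\lambda(a,b)$ be the size of a minimum edge cut between $Z_a$ and $Z_b$ in the annulus that they bound. Whenever $\lambda(a,b)\le k$, \emph{reserve} the edges of one such cut. At most $kq^2$ edges are reserved. A path from $Z_q$ to $Z_{\mu-q+1}$ has more than $kq^2$ edges with both ends strictly between these two cycles.

\paragraph*{Rule 3.} Contract an unreserved non-loop edge $e$ with both ends strictly between $Z_q$ and $Z_{\mu-q+1}$.

\medskip
This preserves every number $\min(\lambda(a,b),k+1)$. The cuts matter because another component of $G$ may run around the cylinder, and it will then prefer the narrowest place.

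\begin{lemma}\label{L:rule3}
Rule~3 yields an equivalent instance.
\end{lemma}

\begin{proof}
Let $D$ be a solution for one of $G$ and $G/e$. We construct a solution for the other. As in Lemma~\ref{L:rule1}, choose $a$ and $b$ so that the ring between $Z_{a-1}$ and $Z_a$, and the ring between $Z_b$ and $Z_{b+1}$, have no crossed edge. Let $J$ be the bridge of $Z_{a-1}\cup Z_{b+1}$ that contains $Z_a$. It contains everything between $Z_a$ and $Z_b$. Let $J'$ be the corresponding bridge of the other graph.

Cut $\cS$ along $D(Z_{a-1})$ and $D(Z_{b+1})$, and let $M$ be the component containing $D(J)$. It is $\pi_1$-injective. The two cycles, joined by a path of $J$, represent the same element of $\pi_1(\cS)$. So two boundary components of $M$ are homotopic in $M$, and $M$ is an annulus.

Since the two rings are uncrossed, the cycles $Z_{a-1},Z_a,Z_b,Z_{b+1}$ occur in this order in $M$. Let $M_0$ be the annulus between $D(Z_a)$ and $D(Z_b)$. The only part of the drawing in $M_0$ other than $J$ is a union $F$ of entire components of the graph.

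In the two rings, choose forests of $J$ joining the attachments of $J$ to $Z_a\cup Z_b$, and erase the rest of $J$. A thin neighborhood of the union of $M_0$ and these forests gives an annulus $M'\subseteq M$. Its boundary touches $Z_{a-1}$ and $Z_{b+1}$ exactly at the attachments, in their cyclic orders. Erase $J$ and $F$ entirely, and draw a copy of the embedding of $J'$ in $M'$.

We now put $F$ back. The graph $J$ contains $\lambda:=\lambda(a,b)$ edge-disjoint paths across $M_0$. Let $t$ be the least number of crossings in $D$ between $F$ and one of these paths. Then $F$ crosses $J$ at least $\lambda t$ times, so $t=0$ if $\lambda>k$. Shortcutting the best path gives a simple arc $\alpha$ across $M_0$ that crosses $F$ at most $t$ times.

A minimum cut between $Z_a$ and $Z_b$ in $J'$ is dual to a simple closed curve parallel to the core of $M'$. Insert a thin copy of $M_0$, containing $F$, along this curve, and route the edges of the cut parallel to $\alpha$. If $\lambda\le k$, the cut has $\lambda$ edges, so this creates at most $\lambda t$ crossings between $F$ and $J'$. If $\lambda>k$, it creates none. Thus the total number of crossings has not increased.

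It remains to fix the homotopy class. That of $F$ is unchanged. Compare the new drawing with the one obtained from $D$ by contracting or expanding $e$, which is in the required class. Both send $Z_{a-1}\cup J'\cup Z_{b+1}$ into $M$, they agree on the two boundary cycles, and they give each cycle the same winding number. So they differ up to homotopy by a power of the Dehn twist of $M'$. Undoing this twist changes neither the crossings nor the class of $F$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:reduce}}

Given a set $C$ of at most $r$ corners, call the sector vertices and the marked vertices of $G_0|C$ \emph{special}. There are at most $r+3p$ of them, and each component of $G_0|C$ contains one. Hence, if cycles of a component $P$ bound a disk or an annulus without special vertices, then this region meets no other component and is unaffected by the cuts.

\begin{lemma}\label{L:find}
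There is a computable number $t=t(p,r)$ with the following property. Suppose that there is no empty nest, that $|C|\le r$, and that $G_0|C$ has an elementary component $P$ with at least $t$ edges. Then Rule~2 or Rule~3 applies inside a set of at most $2t$ edges that is connected in the medial graph.
\end{lemma}

\begin{proof}
The graph $P$ lies in a disk or an annulus. A planar graph of large treewidth has a large grid minor~\cite{RST}, and thus many nests bounding pairwise disjoint disks. If there were more than $r+3p$ of them, one would contain no special vertex and would be empty. So the treewidth of $P$ is at most a bounded number $w$.

The medial graph of a connected plane graph has carving width twice the branchwidth of that graph~\cite{ST}, here at most $2w+2$. A carving therefore yields a set of between $t$ and $2t$ edges of $P$ that is joined to the rest of $P$ by at most $2w+2$ corners. Add these corners to $C$, and set $r'=r+2w+2$ and $s'=r'+3p$. We obtain an elementary component $P'$ with between $t/s'$ and $2t$ edges.

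Suppose that $P'$ has $(s'+1)\mu$ disjoint non-contractible cycles. Then some $\mu$ consecutive ones span an annulus without special vertices. They form a long cylinder, and Rule~3 applies.

Otherwise, either $P'$ is trivial or, by planar duality, some arc crosses its annulus and meets $P'$ only in fewer than $(s'+1)\mu$ vertices. Cut the corners used by this arc. We have now cut at most $r''=r'+2(s'+1)\mu$ corners, and $P'$ has fallen into at most $s''=r''+3p$ trivial components. Each has at most $s''$ terminals and treewidth at most $w+r''$. One of them has at least $t/(s's'')$ edges.

The numbers $w$, $s'$, $r''$, and $s''$ do not depend on $t$. So we can choose $t$ such that $t/(s's'')$ exceeds the corresponding bound $h_0$ of Lemma~\ref{L:types}, for every $k\le p$. Then Rule~2 applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:reduce}]
Let $h(r)=\max_{r'\le r}(r'+3p)\,t(p,r')$. We apply rules for as long as we find one, recomputing $\varphi$ each time.

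An empty nest is found greedily, in polynomial time. Starting from each face, take the smallest disk bounded by a cycle that contains it. Then repeatedly take the smallest such disk that contains the previous disk and all faces touching it. If the face lies in the innermost disk of an empty nest, the greedy disks exist and lie inside the corresponding disks of that nest.

For the other two rules, we enumerate the connected sets of at most $2\max_{r\le R}t(p,r)$ nodes of the medial graph, with all choices of cut corners. The medial graph has degree four, so each node lies in a bounded number of such sets. We test each by brute force. When no rule is found, Lemma~\ref{L:find} shows that the instance is $R$-reduced.

We must also keep the description of $\delta$ short. We apply the rules to $\delta$ as a drawing in $H$, without moving the base vertices. A \emph{lasso} is a loop that follows a path from a base vertex, goes around a cycle meeting this path only at its end, and returns. After any rule, every non-contractible lasso is homotopic to a lasso of the previous graph. This is clear for Rules~1 and~3. For Rule~2, the part of the lasso in $P'$ is a subdivision of a graph in the folio.

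So every non-contractible lasso is homotopic to a walk of length at most $2n$ in $H$, where $n$ is the size of the initial drawing. After each rule, we homotope the drawing of a spanning forest to the images of the base vertices. Each remaining edge then represents a lasso, and we shorten it using Theorem~\ref{T:tight}. The size stays $O(n^2)$.

Finally, the rules preserve the components of $G$ and the images of their fundamental groups. So we always have a $p$-instance.
\end{proof}

\section{Rigidity of homotopic embeddings}\label{S:rigid}

In this section and the next, $\cS$ has genus at least two. Set $r_1=8p+4$. We prove:

\begin{proposition}\label{P:rigid}
Consider an $r_1$-reduced $p$-instance that has a solution, and let $G_1$ be a union of components of $G_0$. There are a set $K$ of at most $(6p+1)h(r_1)$ edges of $G_1$ and a solution $D$ such that the edges of $G_1$ outside $K$ are uncrossed, are drawn as in $\varphi$, and are fixed by a homotopy from $\delta$ to $D$.
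\end{proposition}

\subsection{The core of a non-elementary graph}

Let $W$ be a connected graph with a non-elementary embedding $\varphi$. Identify the universal cover of $\cS$ with the hyperbolic plane. Let $\tilde W$ be a component of the preimage of $W$, and let $\Lambda$ be its stabilizer. The group $\Lambda$ is torsion-free and not cyclic, and it acts freely on $\tilde W$ with finite quotient.

A ray of $\tilde W$ that eventually follows a lift of a non-contractible closed walk has a limit point on the circle at infinity. Homotopies of $W$ do not change this point. Since $\Lambda$ is not cyclic, there are three disjoint such rays with distinct limit points.

A \emphdef{pocket} is a finite connected subgraph of $\tilde W$ in which at most two vertices, its \emph{gates}, are incident to edges outside it. Its other vertices are \emph{interior}. Let $U$ be the set of vertices of $\tilde W$ that are interior to no pocket. This set is $\Lambda$-invariant.

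\begin{lemma}\label{L:pocket}
The set $U$ is non-empty, and each of its bridges is finite and has one or two attachments.
\end{lemma}

\begin{proof}
There is an upper bound on the size of pockets. Indeed, a very large pocket has a vertex far from its gates, so its interior contains a translate of the starting points of our three rays. These disjoint rays cannot leave it through two gates.

Let $z\notin U$, and let $A$ be a maximal pocket with $z$ in its interior. We claim that the gates of $A$ are in $U$. Suppose instead that a gate $u$ is interior to a pocket $A'$. Then $A\cup A'$ is larger than $A$, so it is not a pocket. It must have three distinct gates: the second gate $v$ of $A$, and two gates of $A'$. The latter two are then not in $A$. Since $A$ is connected and contains $u$, it lies in the interior of $A'$. So $v$ is not a gate of $A\cup A'$, a contradiction.

Thus the component of $\tilde W-U$ containing $z$ lies in $A$, and its neighbors are gates of $A$.
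\end{proof}

Let $\Omega$ be the simple graph on $U$ in which two vertices are adjacent when some bridge has both as attachments. It is connected and infinite. Moreover:
\begin{equation}\label{E:three}
\text{deleting at most two vertices of $\Omega$ leaves no finite component.}
\end{equation}
Indeed, the bridges incident to such a component would form a pocket with a vertex of $U$ in its interior.

Represent each edge of $\Omega$, equivariantly, by a path in one of its bridges. The quotient $\Omega/\Lambda$ is the \emphdef{core} of $W$. It has minimum degree at least three, and a subdivision of it is a subgraph of~$W$.

\begin{lemma}\label{L:rotation}
Every embedding $\psi$ of $W$ homotopic to $\varphi$ gives the core the same rotation system as $\varphi$.
\end{lemma}

\begin{proof}
Lift both embeddings to $\Omega$, using the homotopy. Let $\ell$ be a facial walk of $\Omega$ under $\varphi$, and let $F$ be its face. The walk $\ell$ is closed, or bi-infinite and periodic. It repeats no vertex, since otherwise a closed curve through $F$ and that vertex would contradict~\eqref{E:three}.

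Next, $\ell$ has no finite bridge $B$ in $\Omega$. Otherwise, $B$ would have at least two attachments, by~\eqref{E:three}. There would be a closed curve that runs through $F$ and along the outer side of $B$, and that meets $\Omega$ in only two attachments of $B$. It would enclose $B$ and a subpath of $\ell$ between these attachments. Since $\Omega$ is simple, it would enclose a vertex, contradicting~\eqref{E:three}.

If $\ell$ is a cycle, its bridges are infinite, so they all lie outside $\ell$ under $\psi$. Hence $\ell$ is facial under $\psi$.

Now let $\ell$ be bi-infinite, invariant under some $c\in\Lambda\setminus\{1\}$. Every vertex of $\Omega$ lies on a translate of one of finitely many periodic lines, each at finite distance from its geodesic axis. The distance to the axis of $c$ is convex along geodesics. So if a vertex is far enough from $\ell$, then one half of its line avoids $\ell$ and converges to a point other than the two ends of $\ell$. Such \emph{far} vertices exist, since $\Lambda$ is not cyclic.

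Every bridge $B$ of $\ell$ contains a far vertex. Otherwise, being infinite, $B$ would contain two vertices outside $\ell$ in the same orbit of $\langle c\rangle$. It would then contain a periodic bi-infinite walk disjoint from $\ell$ and parallel to it. This walk separates $\ell$ from the far vertices, so the far vertices would belong to $B$ after all.

Thus each bridge contains a ray whose limit point lies in the open arc at infinity on the side of $\ell$ opposite to $F$. Limit points are the same under $\psi$. So all bridges lie on the same side of $\ell$ under $\psi$, and $\ell$ is facial under $\psi$.

The two embeddings therefore have the same facial walks. Since $\Omega$ is connected with minimum degree at least three, their rotation systems are either equal or opposite at all vertices. In both embeddings, our three rays leave a finite subtree in the cyclic order of their limit points. So the rotation systems are not opposite.
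\end{proof}

By~\eqref{E:three}, a cycle of $\tilde W$ with at most two vertices in $U$ encloses no vertex of $U$. This has two consequences at a vertex $u\in U$. First, the edges of the bridges leading to a given neighbor in $\Omega$ are consecutive, except for edges of bridges with a single attachment. Second, no bridge with a single attachment surrounds them.

We can therefore choose one corner of $W$ inside each corner of the core, so that cutting these corners splits $W$ into \emphdef{pieces}, one for each edge of the core. Each piece is trivial and has two sector vertices, its \emphdef{poles}. It lies in a disk that has the poles on its boundary, and these disks have disjoint interiors.

\subsection{Proof of Proposition~\ref{P:rigid}}

Let $D$ be a solution, and let $Y$ be the set of its crossed edges in $G_1$. Both $D$ and $\varphi$ embed $G_1-Y$. Consider the cores of the non-elementary components of $G_1-Y$.

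For each of the two embeddings, take a regular neighborhood of these cores, and fill its contractible boundary curves with disks. By Lemma~\ref{L:rotation}, and since the embeddings are homotopic, there is an orientation-preserving homeomorphism between the two resulting subsurfaces that carries $D$ to $\varphi$ on the cores. This homeomorphism is homotopic to the inclusion. The components of these subsurfaces are $\pi_1$-injective and have negative Euler characteristic, so it is realized by an ambient isotopy. (First isotope the boundary curves onto each other, and then use that homotopic homeomorphisms are isotopic~\cite{Ep,FM}.)

So we can assume that $D=\varphi$ on the cores. A homotopy from $\delta$ to $D$ moves a core vertex along a loop that centralizes a non-cyclic subgroup of $\pi_1(\cS)$. Such a loop is contractible, so the homotopy can be chosen to fix the cores.

Call a piece \emph{touched} if it contains an end of an edge of $X\cup Y$ other than at a pole. At most $6p$ pieces are touched. Let $K$ consist of $Y$, the edges of the elementary components of $G_1-Y$, and the edges of the touched pieces.

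If we cut the at most $8p$ corners incident to $Y$, then $Y$ and the elementary components become inner. To make a given piece inner, at most four more corners are needed. Hence $|K|\le(6p+1)h(r_1)$.

An untouched piece is attached to the rest of $G$ only at its poles, and its core edge is uncrossed. Erase the piece from $D$, and draw a copy of its embedding $\varphi$ in a thin lens around that core edge. This adds no crossing, and it preserves the homotopy class because the piece is trivial. After an ambient isotopy that fixes the cores, all untouched pieces are drawn as in $\varphi$. They are trivial and attached to the cores, so the homotopy can fix them as well.\qed

\section{Locating the crossings}\label{S:local}

Set $r_2=6(6p+1)h(r_1)+2p$. We consider a $p$-instance that is $R$-reduced, for a bounded number $R\ge r_2$ specified at the end of the section.

Let $G_1$ be the union of the components of $G_0$ that have more than $h(r_2)$ edges. They are all non-elementary. Let $X^+$ be the subgraph of $G$ formed by $X$ and the other components of $G_0$. It has bounded size. Its vertices in $G_1$ are called \emphdef{roots}. From now on, a set of corners means a set of corners of $G_1$ that contains at least one corner at each root.

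\subsection{Sufficient sets of corners}

Given a set $C$ of corners, modify $G$ as follows. Detach each sector made of outer edges from its vertex $v$, and join the new sector vertex to $v$ by a new edge, a \emphdef{tether}. Call the resulting graph $G^C$. The maps $\varphi$ and $\delta$ extend to it in the obvious way, and contracting the tethers gives back $G$.

The outer edges form a subgraph $O_C$, whose components are non-elementary. Let $N_C$ be the complement in $\cS$ of a thin open regular neighborhood of $\varphi(O_C)$. Let $I_C$ be the graph formed by $X^+$, the inner edges, and the parts of the tethers in $N_C$. Its tips are the points where the tethers meet $\partial N_C$.

A contractible boundary curve of $N_C$ bounds a disk component of $N_C$, because no component of $O_C$ lies in a disk. So all components of $N_C$ are $\pi_1$-injective. The union of its non-disk components satisfies the hypothesis of Lemma~\ref{L:fill}(b). Also, every component of $I_C$ without tips is a component of $G$, and is thus non-trivial. It follows that
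\begin{equation}\label{E:same}
\text{two drawings of $I_C$, or of a union of its components, in $N_C$ that are homotopic in $\cS$ are homotopic in $N_C$.}
\end{equation}
The same argument applies to any subgraph of $I_C$ whose components are non-trivial or have a tip.

We say that $C$ is \emphdef{sufficient} if $I_C$ has a generic drawing in $N_C$ that is homotopic to $\delta$ in $\cS$ and has at most $k$ crossings, none of them on a tether. Here is the locality property.

\begin{proposition}\label{P:local}
In FPT time, we can either conclude that there is no solution, or compute a set $C^*$ of corners and a drawing of $I_{C^*}$ in $N_{C^*}$ homotopic to $\delta$. In the latter case, $I_{C^*}$ has bounded size, and there is a solution if and only if $C^*$ is sufficient.
\end{proposition}

\begin{lemma}\label{L:suff}
\begin{enumerate}
\item[(a)] If some set of corners is sufficient, then there is a solution.
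\item[(b)] Every superset of a sufficient set is sufficient.
\item[(c)] If there is a solution, then there is a sufficient set of at most $r_2$ corners.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Complete the drawing of $I_C$ with $\varphi$ outside $N_C$, and contract the tethers, which are uncrossed.

(b) Complete the drawing in the same way. Make the new cuts in $O_C$, where the drawing is $\varphi$. Then contract the old tethers whose sectors have been subdivided or have become inner.

(c) Take $K$ and $D$ from Proposition~\ref{P:rigid}. Let $C$ consist of the corners incident to an edge of $K$, and of those other corners of $G_1$ in which $D$ draws a half-edge of $K\cup X$. Then $|C|\le6|K|+2p\le r_2$, and $C$ contains a corner at every root.

The edges of $K$ are inner. So the outer edges are uncrossed, drawn as in $\varphi$, and fixed by the homotopy. No half-edge of $D$ intrudes into an outer sector. We can thus pull each outer sector slightly away from its vertex, along an uncrossed tether, and the rest of the drawing lies in $N_C$.
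\end{proof}

The set in~(c) depends on an unknown solution. To locate it, we first determine where $X^+$ has to pass.

\subsection{Routes}

Choose a spanning forest of $X^+$ in which each tree either contains exactly one root or spans a component without roots. We define a bounded number of \emphdef{probes}, which are walks of bounded length in $X^+$:
\begin{itemize}
\item for each non-forest edge of a component with roots, the walk from a root to a root formed by this edge and two forest paths;
\item for each component without roots, its test curves.
\end{itemize}
A \emphdef{route} for a probe $w$ is a curve homotopic to $\delta(w)$ that meets $\varphi(G_1)$ only at vertices. The homotopy fixes the endpoints for probes of the first kind, and it is free for the second kind. The \emphdef{length} of a route is the number of times it passes through a corner, to reach or to leave a vertex. Allowing routes to go through vertices is necessary, because $\varphi$ may place a part of the graph on the wrong side of a vertex of large degree.

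We can compute a shortest route in polynomial time. Place a cellular graph with infinitesimal weights in each face of $G_1$, join it to each corner of that face by an edge of weight one, and apply Theorem~\ref{T:tight}.

\begin{lemma}\label{L:route}
If there is a solution, then every probe has a route of bounded length.
\end{lemma}

\begin{proof}
Let $C$ be a sufficient set of at most $r_2$ corners, with its drawing $D$ of $I_C$. Let $I^0$ be the subgraph formed by the inner edges and the tethers. It has bounded size, contains the roots, and is embedded in $N_C$ by $\varphi$. There are at most $h(r_2)$ inner edges, fewer than in any component of $G_1$. So each component of $I^0$ has a tip.

Choose a spanning forest $\Phi$ of $I^0$ with exactly one tip in each tree. Each edge $e$ of $I^0$ outside $\Phi$ defines a walk $\alpha_e$ between tips. Shrink each tree of $\varphi(\Phi)$ to its tip. The walks $\alpha_e$ then become simple arcs of $N_C$ that are disjoint except at their ends.

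Let $w$ be a probe. If it is closed, set $w^+=w$. Otherwise, obtain $w^+$ by extending both ends of $w$ along $\Phi$ to tips. The walks $w^+$ and $\alpha_e$ have bounded length, and $D$ has at most $k$ crossings. So $D(w^+)$ and $D(\alpha_e)$ can be perturbed to cross a bounded number of times. Moreover, $D(\alpha_e)$ is homotopic to $\varphi(\alpha_e)$ in $N_C$.

The arcs $\varphi(\alpha_e)$ are simple and disjoint. By removing bigons, we can homotope $D(w^+)$ in $N_C$ so that it crosses all of them minimally at the same time. It then crosses their union a bounded number of times.

Now expand the trees again. If $w$ is not closed, append to this curve two paths following $\varphi(\Phi)$ back to the ends of $w$. We obtain a curve in $N_C$, homotopic to $\delta(w)$, that crosses $\varphi(I^0)$ a bounded number of times. Slide each crossing to an end of its edge, and contract the tethers. The result is a route of bounded length.
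\end{proof}

Our algorithm computes a shortest route for each probe. If one of them exceeds the bound of Lemma~\ref{L:route}, it reports that there is no solution. Otherwise, let $C_0$ consist of the corners used by these routes, together with one corner at each root. We have $|C_0|\le r_3$, for a computable number $r_3=r_3(p)$.

\begin{lemma}\label{L:into}
If $C\supseteq C_0$, then the drawing $\delta$ of $I_C$ is homotopic to a drawing in $N_C$, which we can compute in polynomial time.
\end{lemma}

\begin{proof}
The inner edges and the tethers already lie in $N_C$. The routes can be drawn in $N_C$, since all their corners are cut. In the components of $X^+$ with roots, shrink each tree of the forest to its root, and draw each remaining edge along its route. For the components without roots, apply Lemma~\ref{L:fill}(a) to the union of the non-disk components of $N_C$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:local}}

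Set $r_4=r_2+r_3+4h(r_2+r_3)$. Let $C^*$ be the set of corners at distance at most $r_4$ from $C_0$, for the adjacency relation on corners. It has at most $r_3\cdot7^{r_4}$ elements. We take $R=\max(r_4,\,r_3\cdot7^{r_4})$, which depends only on $p$.

The graph $I_{C^*}$ thus has bounded size, and Lemma~\ref{L:into} provides its drawing. By Lemma~\ref{L:suff}(a), it remains to prove that $C^*$ is sufficient if there is a solution.

Take a sufficient set of at most $r_2$ corners. Add $C_0$ to it, and then add all corners incident to inner edges. The last step changes no outer component. We obtain a sufficient set $C$ of at most $r_4$ corners that contains all corners of its inner edges.

Let $C'$ be the set of corners of $C$ that are joined to $C_0$ by a chain of adjacent corners of $C$. Then $C_0\subseteq C'\subseteq C^*$. By Lemma~\ref{L:suff}(b), it is enough to show that $C'$ is sufficient.

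\medskip
We claim that we can regard $N_{C'}$ as a subsurface of $N_C$, and $I_{C'}$ as a subgraph of $I_C$ whose tips are tips of $I_C$.

Every inner edge for $C'$ is inner for $C$. Consider an outer sector $\sigma$ for $C'$, at a vertex $v$. Its first half-edge is incident to a corner of $C'$. If this edge were inner for $C$, then all its corners would be in $C$, and hence in $C'$, so it would be inner for $C'$. Therefore $\sigma$ begins with an outer sector $\sigma_1$ for $C$.

In $G^C$, the rest of $\sigma$ is represented at $v$ by tethers and inner half-edges. Slide their ends from $v$ along the tether of $\sigma_1$, up to the sector vertex of $\sigma_1$. Do this for every $\sigma$. After contracting the tethers that are no longer needed, we have $G^{C'}$, with the tether of $\sigma_1$ serving as the tether of $\sigma$.

The new outer graph is obtained by attaching further edges to $O_C$. So we can choose its neighborhood to contain that of $O_C$, with the tip of each remaining tether on both boundaries. This proves the claim.

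\medskip
Restrict to $I_{C'}$ a drawing that witnesses the sufficiency of $C$. We get a drawing $D$ in $N_C$ with at most $k$ crossings and with uncrossed tethers. By Lemma~\ref{L:into}, $D$ is homotopic in $\cS$ to a drawing $\eta$ in $N_{C'}$. Each component of $I_{C'}$ has a tip or is non-trivial, so $D$ and $\eta$ are homotopic in $N_C$, as in~\eqref{E:same}.

The components of $N_{C'}$ are $\pi_1$-injective in $\cS$, and thus in $N_C$. By Lemma~\ref{L:lift}, $\eta$ is homotopic to a generic drawing in $N_{C'}$ whose crossings are among those of $D$. So $C'$ is sufficient.\qed

\section{Graphs of bounded size}\label{S:small}

The graph $I_{C^*}$ is small, but its surface and its homotopy class are not. In this section, we prove:

\begin{proposition}\label{P:small}
Let $\eta$ be a drawing of a graph $I$ with at most $s$ edges on a surface $N$, in which every component without tips is non-trivial. In FPT time (with parameters $s$ and $k$), we can decide whether $\eta$ is homotopic to a generic drawing with at most $k$ crossings, none of them on an edge incident to a tip.
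\end{proposition}

We use three facts about a torsion-free hyperbolic group given by a finite presentation. A hyperbolicity constant $\Delta$ of its Cayley graph can be computed from the presentation.
\begin{enumerate}
\item[(H1)] Suppose that all elements $g_i$ and $g_ig_j$ of a tuple $(g_1,\dots,g_t)$ have conjugates of length at most $L$. Then the tuple is conjugate to one whose entries have length at most $L+c\Delta+2$, where $c$ is an absolute constant~\cite[Theorem~1.4]{BF}.
\item[(H2)] For a fixed presentation, we can decide in quadratic time whether two tuples of a given cardinality are conjugate~\cite{BH}; see also~\cite{BuH}.
\item[(H3)] Given two lists of tuples, it is decidable whether some automorphism sends each tuple of the first list to a conjugate of the corresponding tuple of the second~\cite[Theorem~8.1]{DG}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P:small}]
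We treat the components of $N$ separately and add up their least numbers of crossings. So assume that $N$ is connected.

On a given surface, a given graph has finitely many generic drawings with at most $k$ crossings, up to homeomorphism. We can list them by choosing the crossings, the rotation system, and the surfaces attached as faces.

If $N$ is a disk, all drawings with the same tips are homotopic, so this list answers the question. If $N$ is a torus, a homotopy class is a homomorphism $H_1(I)\to\mathbb Z^2$. For each drawing in the list, we test whether its class and that of $\eta$ differ by an element of $\mathrm{GL}_2(\mathbb Z)$, by comparing Hermite normal forms. In the remaining cases, we proceed in three steps.

\medskip
1. \emph{Bounding the surface.} Let $\beta$ be the union of the boundary components of $N$ that carry tips. Add them to $I$ as cycles through the tips. All components of the resulting graph $I^+$ are non-trivial.

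Put the non-contractible test curves of $I^+$ in minimal position, using Theorem~\ref{T:minpos}. If the desired drawing exists, these curves have a bounded number of crossings. If they exceed this bound, we answer negatively.

Let $\Sigma$ be a regular neighborhood of $\beta$ and of these curves, together with all disks and annuli of its complement. It has a cell decomposition of bounded size in which the test curves have bounded length.

By Lemma~\ref{L:fill}(a), we can homotope $\eta$ into $\Sigma$. In the universal cover, the region that receives a lifted component of $I^+$ already contains the lifts of $\beta$ in this component, by Lemma~\ref{L:fill}(b). So the homotopy can fix $\beta$. By Lemma~\ref{L:lift}, we may replace $N$ with $\Sigma$. We again treat components separately, and assume that $\Sigma$ is connected.

\medskip
2. \emph{Bounding the homotopy class.} The group $\pi_1(\Sigma)$ is free or is the group of a closed hyperbolic surface, and we have a presentation of bounded size. Each component of $I^+$ gives a tuple of words of polynomial length, defined up to conjugacy.

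By Lemma~\ref{L:fill}(b), its test elements are conjugate in $\pi_1(\Sigma)$ to words of bounded length. By~(H1), the tuple is conjugate to a tuple of words of bounded length. We find one by enumeration, using~(H2). The free homotopy class of $\eta$ on $I^+$ now has a description of bounded size.

\medskip
3. \emph{Deciding.} List, up to homeomorphism, the drawings $D$ of $I^+$ in $\Sigma$ that send the cycles of $\beta$ homeomorphically to distinct boundary components, are otherwise generic, and satisfy our conditions on crossings. For each of them, we decide whether there is a homeomorphism $\theta$ of $\Sigma$ such that $\theta\circ D$ is freely homotopic to $\eta$.

By the Dehn--Nielsen--Baer theorem~\cite[Chapter~8]{FM}, the outer automorphisms of $\pi_1(\Sigma)$ induced by homeomorphisms are those that permute the conjugacy classes of the boundary curves, up to inversion. So this question is a bounded number of instances of~(H3), each of bounded size.

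If the desired drawing exists, some test succeeds. Conversely, suppose that $\theta\circ D$ is freely homotopic to $\eta$. It sends each cycle of $\beta$ to the correct boundary component, with the correct direction. (If $\Sigma$ is an annulus, we may first have to exchange its boundary components, by a reflection homotopic to the identity.) After an isotopy, $\theta\circ D$ agrees with $\eta$ on $\beta$.

The homotopy between them rotates each cycle of $\beta$ a whole number of times. We cancel these rotations by composing $\theta$ with Dehn twists along the boundary. The homotopy then fixes the tips, and we have the desired drawing.
\end{proof}

\section{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:plane}}\label{S:final}

\subsection{When a small deletion set is known}

\begin{proposition}\label{P:oracle}
Suppose that we are given $\delta$, $k$, and a set $X$ of at most $p:=(2k+1)^2$ edges such that the restriction of $\delta$ to $G-X$ can be untangled. Then we can decide in FPT time whether $\crn(\delta)\le k$.
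\end{proposition}

\begin{proof}
On the sphere, we use Grohe's algorithm~\cite{Grohe}. If $\cS$ has boundary, we attach a torus with one hole to each boundary component. By Lemma~\ref{L:lift}, this does not change $\crn(\delta)$. So assume that $\cS$ is closed and has positive genus.

\medskip
1. \emph{Splitting the graph.} A trivial component of $G$ contributes exactly its planar crossing number: its drawings lift to the plane, and it can be drawn in a tiny disk. We compute these contributions, up to $k+1$, with Grohe's algorithm, and remove the trivial components.

Put all non-contractible test curves of the remaining components in minimal position. Call two components \emph{linked} if two of their test curves cross. Call the classes of the equivalence relation generated by this relation \emph{clusters}. Linked components cross in every drawing homotopic to $\delta$. So if a cluster has more than $k+1$ components, we answer negatively.

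For each cluster, take a regular neighborhood of its test curves and fill the complementary disks. These subsurfaces are pairwise disjoint. By Lemmas~\ref{L:fill}(a) and~\ref{L:lift}, each cluster has an optimal drawing inside its own subsurface. So $\crn(\delta)$ is additive over the clusters. It thus suffices to solve the problem for each cluster and each value $k'\le k$, and each of these is a $p$-instance.

\medskip
2. \emph{Genus at least two.} Reduce the instance with Proposition~\ref{P:reduce}, for the number $R$ of Section~\ref{S:local}. Apply Proposition~\ref{P:local}. Then test whether $C^*$ is sufficient, using Proposition~\ref{P:small} and~\eqref{E:same}.

\medskip
3. \emph{The torus.} A graph on the torus with face-width $\nu$ has a toroidal grid minor of order $\lfloor2\nu/3\rfloor$, for $\nu\ge5$~\cite{GS94}. So there is a bounded number $\nu$ such that face-width at least $\nu$ yields more than $3p$ nests bounding disjoint disks. One of these nests is empty.

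Reduce the instance with $R=2\nu$. There is then no empty nest, so some non-contractible simple closed curve meets $G_0$ only in fewer than $\nu$ vertices. Cutting the corners used by this curve makes every edge inner. Hence $G$ has at most $h(2\nu)+p$ edges, and Proposition~\ref{P:small} applies directly.
\end{proof}

\subsection{Iterative compression}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Insert the edges $e_1,e_2,\dots$ of $G$ one at a time, and let $G^{(i)}$ be the graph formed by the first $i$ edges. We maintain a set $X_i$ of at most $2k$ edges such that $G^{(i)}-X_i$ can be untangled, starting with $X_0=\emptyset$.

Apply Proposition~\ref{P:oracle} to $G^{(i)}$, with the set $X_{i-1}\cup\{e_i\}$. If the answer is negative, then $\crn(\delta)>k$, and we stop.

Otherwise, we compute $X_i$ as follows. To \emph{thicken} an edge is to replace it with $2k+1$ parallel copies, all drawn in the same way. A drawing with at most $k$ crossings leaves one of these copies uncrossed. Conversely, an uncrossed edge can be thickened without creating crossings. So the graph with a set $A$ of edges thickened has a solution if and only if the original graph has a solution in which the edges of $A$ are uncrossed.

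We can test this with Proposition~\ref{P:oracle}, because the copies of the edges of $X_{i-1}\cup\{e_i\}$ form a deletion set of size at most $(2k+1)^2$. Considering the edges one at a time, we find an inclusionwise maximal such set $A$. Let $X_i$ be its complement. By maximality, $X_i$ is exactly the set of crossed edges of a solution. So $|X_i|\le2k$, and $G^{(i)}-X_i$ can be untangled.

This makes $O(n^2)$ calls to Proposition~\ref{P:oracle}, and thus decides whether $\crn(\delta)\le k$ in $f(k)(m+n)^{O(1)}$ time. All our bounds are computable, so $f$ is computable. Running the algorithm for $0,1,\dots,k$ gives $\crn(\delta)$. For that value, the last set $X_i$ is the set of crossed edges of an optimal drawing.
\end{proof}

\subsection{The punctured plane}

\begin{proof}[Proof of Corollary~\ref{C:plane}]
As in~\cite[Section~9]{CDD}, enclose the drawing and the obstacles in a box. Remove a small box around each obstacle, triangulate the rest, and record the sequence of triangles visited by each edge. In polynomial time, this gives a homotopic drawing in the dual graph, on a surface with boundary. Passing to this surface does not change the homotopic crossing number, so Theorem~\ref{T:main} applies.
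\end{proof}

\end{document}
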